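\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\height{\operatorname{height}}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}

\begin{document}

\title[Endomorphisms of local cohomology]
{On Schur's lemma and the endomorphism ring of a local cohomology module}
\author{Claude}
\date{Autonomous unpublished manuscript}

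\begin{abstract}
Let $I$ be an ideal of height $c$ in a local Gorenstein ring $R$. We give a short
proof, independent of the characteristic, of Schenzel's theorem on the ring
$B=\Hom_R(H^c_I(R),H^c_I(R))$. For $R=k[[x_1,\ldots,x_n]]$, Taylor's formula and
Schur's lemma show that $B$ is a finite product of power series rings over finite
separable extensions of $k$. Neither the finiteness of the Bass numbers of local
cohomology nor the Second Vanishing Theorem is needed. The formula of Lyubeznik and
Zhang for the highest Lyubeznik number, an ingredient of the original proof,
becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a local Gorenstein ring of dimension $n$, and let $I$ be a proper
ideal. Put $c=\height I$ and $d=\dim R/I=n-c$, and write $I_d$ for the intersection of
the $d$-dimensional primary components of $I$. This note is concerned with the first
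non-vanishing local cohomology module and its endomorphism ring,
\[
H=H^c_I(R),\qquad B=\Hom_R(H,H).
\]
Its aim is a simple proof of the following theorem of Schenzel
(cf. \cite[Theorem 1.1]{S1}, and also \cite{S2}).

\begin{theorem}\label{main}
With this notation:
\begin{itemize}
\item[(a)] $B$ is commutative and naturally isomorphic to $\Ext^c_R(H,R)$. If $R$ is
complete, then $B$ is $\fm$-adically complete.
\end{itemize}
If $R$ is complete, regular and contains a field, then moreover:
\begin{itemize}
\item[(b)] $B$ is a module-finite extension of $R$, and so it is Noetherian.
\item[(c)] As an $R$-module $B$ is free of rank $\dim_k\Ext^d_R(k,H)$. In particular
it is Cohen-Macaulay.
\item[(d)] $B$ is local exactly when $V(I_d)$ is connected in codimension one.
\item[(e)] The map $R\to B$ is bijective exactly when the completed strict
Henselization of $R/I_d$ is connected in codimension one.
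\end{itemize}
\end{theorem}

The hypothesis $d>0$ made in \cite{S1} is not needed. In \cite[Theorem 1.1(c)]{S1} the
rank is printed with $\Ext^c$. This is a misprint for $\Ext^d$
(cf. \cite[Lemma 4.2]{S1} and Example \ref{ex1}).

The known proof of (b)--(e) rests on two substantial results. The first is the
finiteness of the Bass numbers of local cohomology, proved by Huneke and Sharp with the
Frobenius (cf. \cite{HS}) and by Lyubeznik with holonomic modules (cf. \cite{L1}). The
second is the topological description of $\dim_k\Ext^d_R(k,H)$, due to Lyubeznik in
prime characteristic (cf. \cite{L3}) and to Zhang in general (cf. \cite{Z1}). Zhang
reduces by hypersurface sections to the case $d=2$, which depends on the Second
Vanishing Theorem (cf. \cite{O}, \cite{PS}, \cite{HL}). Scheffelin's recent proof of
that theorem in all characteristics uses resolution of surface singularities
(cf. \cite{Sf}).

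We use none of these results. Nor do we use the Hartshorne-Lichtenbaum theorem or
$S_2$-fications. Instead we compute $B$ directly.

\begin{theorem}\label{structure}
Let $R=k[[x_1,\ldots,x_n]]$ over an arbitrary field $k$, and let $t$ be the number of
connected components of the Hochster-Huneke graph of $R/I_d$
(cf. Definition \ref{graph}). Then there are finite separable field extensions
$k_1,\ldots,k_t$ of $k$ and an isomorphism of $R$-algebras
\[
B\simeq k_1[[x_1,\ldots,x_n]]\times\cdots\times k_t[[x_1,\ldots,x_n]].
\]
\end{theorem}

The idea is as follows. Let $C\subset B$ consist of the endomorphisms that commute with
differentiation. Since $B$ is complete, Taylor's formula gives
$B=C[[x_1,\ldots,x_n]]$. Now $H$ is the kernel of a map between sums of indecomposable
injective modules, and Schur's lemma applies to each summand. If the graph is connected,
this forces $C$ to be a field. That field is finite over $k$ because it acts on a
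non-zero $k$-vector space of finite dimension.

The new point is this use of Schur's lemma; the tools are known. Differential operators
were brought to bear on Bass numbers by Lyubeznik (cf. \cite{L1}, and \cite{L2} for
arbitrary characteristic). Earlier, Ogus studied local cohomology in characteristic zero
through connections and their horizontal sections (cf. \cite{O}). In Section 2 we prove
everything we need about differential operators, and we indicate the sources. Section 3
deals with Gorenstein rings, and Section 4 contains the proof of Theorem
\ref{structure}. In Section 5 we determine the rank of $B$ and finish the proof of
Theorem \ref{main}. Section 6 gives two examples.

\section{Preliminaries on injective modules and differential operators}

For a prime $\fp$ let $E(\fp)$ be the injective hull of $R/\fp$, and put
$N^\vee=\Hom_R(N,E(\fm))$. Complete modules are understood to be separated.

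\begin{remark}\label{facts}
We use the following textbook facts (cf. \cite[\S18 and Theorem 22.3]{M}).
\begin{itemize}
\item[(a)] $E(\fp)_\fq$ is $E(\fp)$ if $\fp\subseteq\fq$, and is zero otherwise. One has
$\End_R(E(\fp))=\widehat{R_\fp}$, and an $R_\fp$-submodule of $E(\fp)$ is determined by
its annihilator in $\widehat{R_\fp}$.
\item[(b)] The minimal injective resolution $E^\cdot$ of the Gorenstein ring $R$ has the
terms $E^i=\bigoplus_{\height\fp=i}E(\fp)$.
\item[(c)] Let $A\to A'$ be a local homomorphism of Noetherian local rings, and let
$\kappa$ be the residue field of $A$. If $\Tor_1^A(\kappa,A')=0$, then the homomorphism
is faithfully flat, and so injective.
\end{itemize}
\end{remark}

\begin{lemma}\label{dual}
If $N$ is an $\fm$-torsion module, then $N^\vee/\fm^jN^\vee\simeq(0:_N\fm^j)^\vee$ for
all $j$, and $N^\vee$ is $\fm$-adically complete.
\end{lemma}

\begin{proof}
Generators of $\fm^j$ give an exact sequence $0\to(0:_N\fm^j)\to N\to N^s$. Its dual
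yields the first claim. The second follows because $N$ is the union of the
submodules $0:_N\fm^j$.
\end{proof}

In the rest of this section $R=k[[x]]$, where $x=(x_1,\ldots,x_n)$. Let $T$ and $U$ be
further $n$-tuples of variables. We use multi-index notation, and we collect the divided
partial derivatives in a generating series.

\begin{definition}
A \emph{$D$-module} is an $R$-module $M$ together with a series
$\tau_T=\sum_\alpha T^\alpha\partial_\alpha\in\End_k(M)[[T]]$ such that
\[
\partial_0=1,\qquad \tau_T\tau_U=\tau_{T+U},\qquad
\tau_T\,r=r(x+T)\,\tau_T\quad\text{for all } r\in R.
\]
A map is \emph{$D$-linear} if it is $R$-linear and commutes with all $\partial_\alpha$.
The \emph{constants} of $M$ form the $k$-vector space $M_0=\{m\in M:\tau_T(m)=m\}$.
\end{definition}

Note that $\tau_T$ has the inverse $\tau_{-T}$. The ring $R$ is a $D$-module by
$\tau_T(r)=r(x+T)$. Direct sums of $D$-modules, and kernels and cokernels of $D$-linear
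maps, are $D$-modules. The next constructions are standard too. For (d) compare Sharp's
Cousin complex \cite{Sh} and \cite[Proposition 4.1]{Z2}.

\begin{lemma}\label{constr}
Let $M$ be a $D$-module.
\begin{itemize}
\item[(a)] The structure of $M$ extends uniquely and functorially to each localization
of $M$. Hence all $H^j_\fm(M)$ are $D$-modules.
\item[(b)] $\Hom_k(M,k)$ is a $D$-module by $\varphi\mapsto\varphi\,\tau_{-T}$.
\item[(c)] $\End_R(M)$ is a $D$-module by $b\mapsto\tau_T\,b\,\tau_{-T}$. Its constants
are the $D$-linear endomorphisms.
\item[(d)] The modules $E(\fp)$ have $D$-module structures for which the differentials
of $E^\cdot$ are $D$-linear.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $w$ is inverted, then $w(x+T)$ becomes a unit. So
$\tau_T(m/w)=w(x+T)^{-1}\tau_T(m)$ defines the unique extension that is semilinear for
$r\mapsto r(x+T)$. The same uniqueness gives functoriality and
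$\tau_T\tau_U=\tau_{T+U}$. For $H^j_\fm(M)$ use the \v{C}ech complex.

(b) This follows from $r\,\tau_{-T}=\tau_{-T}\,r(x+T)$.

(c) Conjugation by $\tau_{\pm T}$ sends $r$ to $r(x\pm T)$. Therefore it maps the image
of $R[[T]]$ in $\End_k(M)[[T]]$ onto itself, and so it preserves the centralizer
$\End_R(M)[[T]]$ of this image. The axioms and the description of the constants are now
immediate.

(d) Put $Z^i=\ker(E^i\to E^{i+1})$, so that $Z^0=R$. For $\height\fp=i$ we have
$(Z^i)_\fp=E(\fp)$, and the components of $Z^i\to E^i$ are the localization maps. Suppose
that $Z^i$ is a $D$-module. By (a) so are these $E(\fp)$, and $Z^i\to E^i$ is $D$-linear.
Hence $Z^{i+1}\simeq E^i/Z^i$ is a $D$-module, and we continue by induction.
\end{proof}

The following is Taylor's formula, with its classical proof
(cf. \cite[Proposition 8.9]{K} in characteristic zero). What matters for us is that no
finite generation is required.

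\begin{lemma}\label{taylor}
Let $M$ be an $\fm$-adically complete $D$-module. Then every $m\in M$ has a unique
expansion $m=\sum_\alpha x^\alpha m_\alpha$ with $m_\alpha\in M_0$. That is,
$M=M_0[[x]]$.
\end{lemma}

\begin{proof}
The third axiom gives $\partial_\alpha(\fm^jM)\subseteq\fm^{j-|\alpha|}M$ for
$j\geq|\alpha|$, so each $\partial_\alpha$ is continuous. Define
\[
\pi(m)=\tau_U(m)|_{U=-x}=\sum_\alpha(-x)^\alpha\partial_\alpha m.
\]
Then $\pi(m)\equiv m$ modulo $\fm M$, and $\pi$ is the identity on $M_0$. Also
$\pi(\fm M)=0$, because $\tau_U(x_im)=(x_i+U_i)\tau_U(m)$. Finally $\pi(m)\in M_0$, since
\[
\tau_T(\pi(m))=\sum_\alpha(-x-T)^\alpha\tau_T(\partial_\alpha m)
=\tau_{T+U}(m)|_{U=-x-T}=\pi(m).
\]
Thus $M=M_0+\fm M$, and the expansion exists by iteration and completeness. For any
such expansion $\partial_\beta m\equiv m_\beta$ modulo $\fm M$. Hence
$m_\beta=\pi(\partial_\beta m)$, which proves uniqueness.
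\end{proof}

The last two statements of this section can also be deduced from Lyubeznik's results on
the injectivity of $D$-modules (cf. \cite{L1}, \cite{L2}).

\begin{corollary}\label{ext}
If $N$ is an $\fm$-torsion $D$-module, then $\Ext^i_R(k,N)=0$ for all $i>0$.
\end{corollary}

\begin{proof}
Since $E(\fm)\simeq\Gamma_\fm(\Hom_k(R,k))$, we have $N^\vee\simeq\Hom_k(N,k)$. This is a
complete $D$-module by Lemmas \ref{dual} and \ref{constr}(b), so it has the form
$V[[x]]$ for a vector space $V$. Therefore the Koszul homology $H_i(x;N^\vee)$ vanishes
for $i>0$. It is the $k$-dual of the Koszul cohomology $H^i(x;N)=\Ext^i_R(k,N)$.
\end{proof}

\begin{lemma}\label{schur}
Let $\fp$ be a prime ideal. The only non-zero $R_\fp$-submodule of $E(\fp)$ that is
stable under all $\partial_\alpha$ is $E(\fp)$ itself. Consequently a $D$-linear
endomorphism of $E(\fp)$ is either zero or bijective.
\end{lemma}

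\begin{proof}
Let $A=\End_R(E(\fp))=\widehat{R_\fp}$, with residue field $\kappa$. Consider the local
homomorphism
\[
\theta:A\to A[[T]]\to\kappa[[T]],
\]
where the first map is $a\mapsto\tau_T\,a\,\tau_{-T}$. Let $M\neq0$ be a stable
$R_\fp$-submodule, and put $J=\Ann_AM$. For $a\in J$ all coefficients of
$\tau_T\,a\,\tau_{-T}$ annihilate $M$, so they lie in the proper ideal $J$. Thus
$\theta(J)=0$. By Remark \ref{facts}(a) it suffices to show that $\theta$ is injective.

Put $S=R/\fp$, and let $\bar x$ be the image of $x$ in $S$. On $R$ the map $\theta$ is the
composite
\[
R\to S[[T]]\to\kappa[[T]],\qquad r\mapsto r(\bar x+T).
\]
The sequence $\bar x+T$ is regular in $S[[T]]$, since $T\mapsto\bar x+T$ defines an
automorphism of this complete ring. So the first map is flat by Remark \ref{facts}(c).
The second is flat because it is localization at the prime $(T)$ followed by completion.
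As $A$ is flat over $R$ and $A\otimes_RS=\kappa$, we obtain
\[
\Tor_1^A(\kappa,\kappa[[T]])\simeq\Tor_1^R(S,\kappa[[T]])=0.
\]
Hence $\theta$ is injective, again by Remark \ref{facts}(c). The last assertion follows
by applying the first to the kernel and the image.
\end{proof}

\section{On the endomorphism ring over a Gorenstein ring}

In this section $R$ is any local Gorenstein ring. Let $P$ be the finite set of primes of
height $c$ containing $I$. These are the minimal primes of $I_d$. Let $Q$ be the set of
primes of height $c+1$ containing a member of $P$. By Remark \ref{facts} the complex
$\Gamma_I(E^\cdot)$ starts in degree $c$, and $\Hom_R(E(\fp),E(\fq))=0$ unless
$\fp\subseteq\fq$. So there is an exact sequence
\begin{equation}\label{pres}
0\to H\to\bigoplus_{\fp\in P}E(\fp)\stackrel{\delta}{\longrightarrow}
\bigoplus_{\fq\in Q}E(\fq).
\end{equation}
In particular $H$ depends only on $P$, and $H_\fp=E(\fp)$ for $\fp\in P$. For an
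$I$-torsion module $M$ we have $\Hom_R(M,E^\cdot)=\Hom_R(M,\Gamma_I(E^\cdot))$. Taking
cohomology in degree $c$ gives a natural isomorphism
\begin{equation}\label{homext}
\Ext^c_R(M,R)\simeq\Hom_R(M,H).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By \eqref{pres} an endomorphism of $H$ is determined by its localizations at the primes
in $P$. So $B$ is a subring of $\prod_{\fp\in P}\widehat{R_\fp}$, and it is commutative.

For the other two claims we argue essentially as in \cite[Theorem 3.2]{S1}. The case
$M=H$ of \eqref{homext} gives $B\simeq\Ext^c_R(H,R)$. Now let $R$ be complete. The
\v{C}ech complex of a system of parameters is, up to a shift, a flat resolution of
$E(\fm)$. Hence $H^d_\fm(H)\simeq\Tor^R_c(H,E(\fm))$. Since $E(\fm)^\vee=R$, dualizing
gives
\begin{equation}\label{locdual}
H^d_\fm(H)^\vee\simeq\Ext^c_R(H,R)\simeq B.
\end{equation}
Thus $B$ is complete by Lemma \ref{dual}.
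\end{proof}

\begin{definition}\label{graph}
The \emph{Hochster-Huneke graph} $\mathbb G$ of $R/I_d$ has the vertex set $P$. Two
distinct vertices are adjacent if some $\fq\in Q$ contains both of them
(cf. \cite[(3.4)]{HH}).
\end{definition}

To say that $V(I_d)$ is connected in codimension one is to say that $\mathbb G$ is
connected (cf. \cite[Proposition 1.1 and Definition]{H}). The graph can be read off from
$\delta$. The decomposition of $H$ in the next lemma is due to Lyubeznik
(cf. \cite[Proposition 2.1]{L3}).

\begin{lemma}\label{edges}
\begin{itemize}
\item[(a)] For $\fp\in P$ and $\fq\in Q$ with $\fp\subset\fq$, the component
$\delta_{\fp\fq}:E(\fp)\to E(\fq)$ of $\delta$ is non-zero.
\item[(b)] Let $P_1,\ldots,P_t$ be the vertex sets of the components of $\mathbb G$, and
put $J_i=\bigcap_{\fp\in P_i}\fp$. Then $H=\bigoplus_iH^c_{J_i}(R)$ and
$B\simeq\prod_i\End_R(H^c_{J_i}(R))$.
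\end{itemize}
\end{lemma}

\begin{proof}
(a) The finitely generated $R_\fq$-module $\Ext^c_R(R/\fp,R)_\fq$ is the kernel of the
restriction of $\delta_{\fp\fq}$ to $0:_{E(\fp)}\fp$. But $0:_{E(\fp)}\fp$ is the
fraction field of the one-dimensional domain $R_\fq/\fp R_\fq$, which is not finitely
generated over $R_\fq$.

(b) Each $\fq\in Q$ contains members of only one $P_i$. So \eqref{pres} is the direct sum
of the corresponding sequences for $J_1,\ldots,J_t$. Since $B$ is commutative, its
elements commute with the projections onto the summands of $H$.
\end{proof}

\section{The case of power series rings}

Let $R=k[[x]]$. By Lemma \ref{constr}(d), \eqref{pres} is a sequence of $D$-modules and
$D$-linear maps. Let $C\subseteq B$ be the $k$-algebra of $D$-linear endomorphisms of
$H$.

\begin{proposition}\label{field}
If $\mathbb G$ is connected, then $C$ is a finite separable field extension of $k$.
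\end{proposition}

\begin{proof}
First we show that every non-zero $f\in C$ is bijective. For $\fp\in P$ let $f_\fp$ be the
induced $D$-linear endomorphism of $H_\fp=E(\fp)$. For $\fq\in Q$, localization of
\eqref{pres} gives an exact sequence
\[
0\to H_\fq\to\bigoplus_{\fp\in P,\ \fp\subset\fq}E(\fp)\to E(\fq)\to0.
\]
Indeed, the image in $E(\fq)$ is a stable $R_\fq$-submodule. It is non-zero by Lemma
\ref{edges}(a), so it is all of $E(\fq)$ by Lemma \ref{schur}. The map $\bigoplus f_\fp$
preserves $H_\fq$, and hence it induces a $D$-linear endomorphism $g_\fq$ of $E(\fq)$
with
\[
g_\fq\,\delta_{\fp\fq}=\delta_{\fp\fq}\,f_\fp
\qquad\text{for all }\fp\in P\text{ with }\fp\subset\fq.
\]
By Lemma \ref{schur} each of $f_\fp$ and $g_\fq$ is zero or bijective. Because
$\delta_{\fp\fq}\neq0$, either both are zero or both are bijective. Now some $f_\fp$ is
non-zero and $\mathbb G$ is connected. Therefore all $f_\fp$ and all $g_\fq$ are
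bijective, and so $f$ is bijective on $H=\ker\delta$. Its inverse is $D$-linear. Thus $C$
is a field.

Next consider $K=0:_HI$. It is non-zero and stable under $C$. It is finitely generated
over $R$, since $K\simeq\Ext^c_R(R/I,R)$ by \eqref{homext}. So $K/\fm K$ is a non-zero
vector space over $C$, and
\[
[C:k]\leq\dim_kK/\fm K<\infty.
\]

Finally suppose that $k$ has characteristic $p>0$ and that $f\in C$ is inseparable over
$k$. Its minimal polynomial has the form $\sum_{i=0}^sa_iY^{pi}$ with $a_s=1$. This is not
a $p$-th power, so some $a_j$ lies outside $k^p$. Extending $a_j$ to a $p$-basis, we find
a derivation $\eta$ of $k$ with $\eta(a_j)\neq0$. Fix $\fp\in P$. The derivation extends
to $R$ coefficientwise, then to $R_\fp$, and by continuity to $\widehat{R_\fp}$. The
field $C$ embeds in $\widehat{R_\fp}$ as a $k$-algebra by localization. Applying $\eta$ to
$\sum a_if^{pi}=0$ there, we get $\sum_{i<s}\eta(a_i)f^{pi}=0$. This is a non-trivial
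equation of smaller degree, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{edges}(b) we may assume that $\mathbb G$ is connected. By Theorem
\ref{main}(a) and Lemma \ref{constr}(c), $B$ is a complete $D$-module whose constants are
$C$. Since $[C:k]$ is finite, Lemma \ref{taylor} says that the homomorphism of
$R$-algebras $C[[x]]=C\otimes_kR\to B$ is bijective. Proposition \ref{field} now gives
the assertion.
\end{proof}

\section{On the highest Lyubeznik number}

We keep $R=k[[x]]$. By Theorem \ref{structure}, $B$ is a free $R$-module of rank
$l=\sum_i[k_i:k]$. Let $k'$ be a separable closure of $k$, and put $R'=k'[[x]]$. The
strict Henselization of the complete ring $R/I_d$ is $k'\otimes_kR/I_d$, and its
completion is $R'/I_dR'$. The equality of the last two numbers below is the theorem of
Lyubeznik and Zhang (cf. \cite{L3}, \cite{Z1}).

\begin{corollary}\label{rank}
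The following numbers coincide:
\begin{itemize}
\item[(i)] the rank $l$ of $B$;
\item[(ii)] $\dim_k\Ext^d_R(k,H)$;
\item[(iii)] the number of components of the Hochster-Huneke graph of $R'/I_dR'$.
\end{itemize}
\end{corollary}

\begin{proof}
The modules $H^j_\fm(H)$ are $\fm$-torsion $D$-modules. By Corollary \ref{ext} the
composite functor spectral sequence
$\Ext^i_R(k,H^j_\fm(H))\Rightarrow\Ext^{i+j}_R(k,H)$ is concentrated in $i=0$. Hence
\[
\Ext^d_R(k,H)\simeq\Hom_R(k,H^d_\fm(H)).
\]
By \eqref{locdual} and Lemma \ref{dual} the dual of this vector space is $B/\fm B$. So
(i) and (ii) agree.

The ring $R'$ is flat over $R$, and $\fm R'$ is its maximal ideal. Therefore all minimal
primes of $I_dR'$ have height $c$. Since $H=H^c_{I_d}(R)$, flat base change gives
\[
\Ext^d_R(k,H)\otimes_kk'\simeq\Ext^d_{R'}(k',H^c_{I_dR'}(R')).
\]
Thus, in order to compare (ii) and (iii), we may assume that $k$ is separably closed.
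Then $k_i=k$ for all $i$ in Theorem \ref{structure}, and so $l=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)--(e)]
By Cohen's structure theorem $R=k[[x]]$. Theorem \ref{structure} exhibits $B$ as a
product of $t\geq1$ local rings, each of them finite and free over $R$. This proves (b)
and (d), and together with Corollary \ref{rank} it proves (c). It also shows that
$R\to B$ is bijective if and only if $l=1$. By Corollary \ref{rank} this means that
$R'/I_dR'$ is connected in codimension one, which is (e).
\end{proof}

\section{Examples}

The first example explains the correction of the index in Theorem \ref{main}(c).

\begin{example}\label{ex1}
Let $R=k[[x]]$ and $I=(x_1,\ldots,x_c)$. Here $H$ is the only non-zero module among the
$H^i_I(R)$, so $\Ext^j_R(k,H)\simeq\Ext^{j+c}_R(k,R)$. This is $k$ for $j=d$ and zero
otherwise. Hence $B=R$, while $\Ext^c_R(k,H)=0$ whenever $c\neq d$.
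\end{example}

The second example shows that the fields in Theorem \ref{structure} can be larger than
$k$. It is taken from \cite[Example 7.3]{S1}, where it is credited to Lyubeznik.

\begin{example}
Let $R=\mathbb Q[[w,x,y,z]]$, and let $I$ be the kernel of the map
$R\to\mathbb Q(i)[[x,z]]$ given by $w\mapsto ix$ and $y\mapsto iz$. Since $I$ is prime,
$C$ is a field. Over $\overline{\mathbb Q}$ the ideal defines two planes that meet only at
the origin, so $[C:\mathbb Q]=2$ by Corollary \ref{rank}. Moreover $C$ embeds in the
residue field of $\widehat{R_I}$, and hence in the fraction field of
$\mathbb Q(i)[[x,z]]$. Therefore $C\simeq\mathbb Q(i)$ and
$B\simeq\mathbb Q(i)[[w,x,y,z]]$.
\end{example}

\end{document}
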